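\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}

\begin{document}

\title{\bf On the Sum of a Prime and a Square-free Number: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short elementary proof, with no machine computation, of Dudek's theorem that each integer $n\geq 3$ is the sum of a prime and a square-free number.
\end{abstract}

\section{Introduction}

A positive integer is called square-free when no prime occurs twice in its factorisation; in particular, $1$ is square-free. In 1931, Estermann \cite{estermann} found an asymptotic formula for the number of ways of writing $n$ as a prime plus a square-free number, from which it follows that only finitely many $n$ have no such representation. His formula was sharpened by Page \cite{page} and generalised by Mirsky \cite{mirsky}. The exceptions were determined in 2014 by Dudek \cite{dudek}, and our purpose is to give a simpler proof of his result.

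\begin{thm}[Dudek]\label{main}
For each integer $n\geq 3$ there is a prime $p<n$ such that $n-p$ is square-free.
\end{thm}

For $n\geq 10^{10}$, Dudek combines the Brun--Titchmarsh theorem \cite{mv} with the estimates of Ramar\'e and Rumely \cite{rr} for primes in arithmetic progressions, which rest on computations of zeros of Dirichlet $L$-functions. For smaller $n$, he uses the numerical verification of Goldbach's conjecture \cite{silva} and a further computation lasting nearly three days. Stronger theorems, with a coprimality condition on the square-free summand, have since been proved in \cite{fl,hj,lo,hlp}. These too rely on explicit prime number theorems for progressions and on large computations.

We need none of these tools. The only estimate for primes that we quote is the textbook bound
\begin{equation}\label{cheb}
\prod_{p\leq x}p\leq 4^x\qquad(x\geq 1),
\end{equation}
familiar from Erd\H{o}s's proof of Bertrand's postulate (see \cite[Theorem 415]{hw}). We multiply together the integers below $n$ in a suitable class modulo $12$ and divide by part of a factorial. The result is a large integer which behaves like a binomial coefficient. If $n$ had no representation, every large prime factor of this integer would divide one of a family of integers of the same kind, and these are too small to account for its size. This settles $n\geq 89^2$. The pigeonhole principle and a list of primes below $600$ then leave only $n\leq 100$, where inspection suffices.

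The quotient that we use, its basic properties, and the idea of comparing it with the quotients of shorter progressions are due to Erd\H{o}s \cite{erdosap}, who used them to find primes in progressions of small modulus; see also Moree \cite{moree}. Excluding prime squares one at a time, without the M\"obius function, is also a known device, used in \cite{erdossq,dp} for sums of a squared prime and a square-free number. What we add is the observation that Erd\H{o}s's quotient for the modulus $12q^2$ controls the primes $p$ with $q^2\mid n-p$, by a single bound which can be summed over all primes $q\geq5$. The method does not give Estermann's asymptotic formula.

\section{The Proof}

\subsection{The Setup}

The letters $p$, $q$ and $\ell$ denote primes. As in \cite{dudek}, the aim is to show that
\[
R(n)=\sum_{\substack{p<n\\ n-p\ \text{square-free}}}\log p
\]
is positive. There are two reduced classes modulo $3$ and two modulo $4$, so we may choose $a\in\{1,5,7,11\}$ with $a\not\equiv n\pmod 3$ and $a\not\equiv n\pmod 4$. Let $Q$ be the set of primes $q$ with $5\leq q<\sqrt n$. When $p\equiv a\pmod{12}$, neither $4$ nor $9$ divides $n-p$. This gives our first fact.
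\begin{itemize}
\item[(A)] If $p<n$, $p\equiv a\pmod{12}$ and $n-p$ is not square-free, then $q^2\mid n-p$ for some $q\in Q$.
\end{itemize}

We now define Erd\H{o}s's quotient. Let $x>0$, $d\geq2$ and $(r,d)=1$, and let $m_1<\dots<m_K$ be the positive integers less than $x$ which are congruent to $r$ modulo $d$. Thus
\begin{equation}\label{terms}
(k-1)d<m_k<kd\qquad\text{and}\qquad |K-x/d|<1.
\end{equation}
Write $K!=UV$, where $V$ is the largest divisor of $K!$ coprime to $d$, and put
\[
E(x;d,r)=\frac{m_1m_2\cdots m_K}{V},
\]
an empty product being $1$. A prime factor of $d$ divides neither the numerator nor the denominator. For $p\nmid d$, the exponent of $p$ in this quotient is
\[
\sum_{i\geq1}\big(N_i-\lfloor K/p^i\rfloor\big),
\]
where $N_i$ counts the $m_k$ divisible by $p^i$. Any $p^i$ consecutive terms of the progression contain exactly one multiple of $p^i$, so each summand is $0$ or $1$. It is $0$ when $p^i\geq x$, for then $N_i=0$. The first summand is $1$ when $p$ is one of the $m_k$ and $p>K$. We have therefore shown the following.
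\begin{itemize}
\item[(B)] $E(x;d,r)$ is a positive integer coprime to $d$, and every prime power dividing it is less than $x$.
\item[(C)] If $p\equiv r\pmod d$ and $x/d+1\leq p<x$, then $p$ divides $E(x;d,r)$.
\end{itemize}

Assume for now that $n\geq 89^2$, and put $E=E(n;12,a)$. For $q\in Q$ with $q\nmid n$, let $a_q$ be the reduced class modulo $12q^2$ which is congruent to $a$ modulo $12$ and to $n$ modulo $q^2$. We claim that
\begin{equation}\label{split}
\log E\leq R(n)+\Sigma_1+\Sigma_2+\Sigma_3,
\end{equation}
where
\begin{align*}
\Sigma_1&=\sum_{p\leq n/60+1}\log p+\sum_{q\in Q}\log(n/q),\\
\Sigma_2&=\sum_{j\in\{5,7,11\}}\log E(n/j;12,ja),\\
\Sigma_3&=\sum_{q\in Q,\ q\nmid n}\log E(n;12q^2,a_q).
\end{align*}

If a prime $q$ has exponent $v\geq2$ in $E$, then (B) gives $q\in Q$ and $q^{v-1}<n/q$. Hence
\[
\log E\leq \Sigma_1+\sum_{\substack{p\mid E\\ p>n/60+1}}\log p.
\]
Let $p$ be a prime in the last sum. It divides the numerator of $E$, so there is a positive integer $h$ with $hp<n$ and $hp\equiv a\pmod{12}$. Let $j\in\{1,5,7,11\}$ be the least positive residue of $h$ modulo $12$. As $j\leq h$ and $j^2\equiv1\pmod{12}$, we have
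\[
p<n/j\qquad\text{and}\qquad p\equiv ja\pmod{12}.
\]
If $j\geq5$, then $p$ divides $E(n/j;12,ja)$ by (C). If $j=1$, then by (A) either $p$ is counted in $R(n)$, or $q^2\mid n-p$ for some $q\in Q$. In the latter case $q\nmid n$, because $p>n/60>\sqrt n>q$, and so $p$ divides $E(n;12q^2,a_q)$ by (C). This proves (\ref{split}).

\subsection{Elementary Estimates}

We next determine the size of $E(x;d,r)=Um_1\cdots m_K/K!$. By Legendre's formula, the exponent $v$ of $\ell$ in $K!$ is $(K-s)/(\ell-1)$, where $s$ is the sum of the digits of $K$ in base $\ell$. For $K\geq1$ we have $0\leq s\leq(\ell-1)(1+\log_\ell K)$, and so
\begin{equation}\label{legendre}
\frac{\ell^{K/(\ell-1)}}{\ell K}\leq \ell^v\leq \ell^{K/(\ell-1)}.
\end{equation}
Since $m_1\cdots m_K\leq d^KK!$ by (\ref{terms}), it follows that
\begin{equation}\label{upper}
E(x;d,r)\leq C_d^{\,x/d+1},\qquad\text{where}\quad C_d=d\prod_{\ell\mid d}\ell^{1/(\ell-1)};
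\end{equation}
this is trivial if $K=0$. We write $C=C_{12}=24\sqrt3$, so that $3.727<\log C<3.728$.

For $E=E(n;12,a)$ we need a lower bound. Here $m_1\cdots m_K\geq12^{K-1}(K-1)!$ by (\ref{terms}), and $U\geq(2\sqrt3)^K/(6K^2)$ by (\ref{legendre}). Thus $E\geq C^K/(72K^3)$. As $n/12-1<K<n/6$, we obtain
\begin{equation}\label{lower}
\log E\geq\Big(\frac n{12}-1\Big)\log C-3\log n.
\end{equation}

We turn to the three sums. From (\ref{upper}) and $\frac15+\frac17+\frac1{11}=\frac{167}{385}$ we have
\begin{equation}\label{s2}
\Sigma_2\leq\Big(\frac{167}{385}\cdot\frac n{12}+3\Big)\log C.
\end{equation}
For $q\geq5$ we have $q^{1/(q-1)}<3/2$. As $C<42$, this gives $C_{12q^2}=Cq^{2+1/(q-1)}<64q^2$. Hence, by (\ref{cheb}) and (\ref{upper}),
\[
\Sigma_1+\Sigma_3\leq\Big(\frac n{60}+1\Big)\log4+\frac n6\sum_{q\in Q}\frac{\log(8q)}{q^2}+\sum_{q\in Q}\log(64nq).
\]
Let $q_1=5$, $q_2=7$, $\ldots$ be the primes greater than $3$. They are congruent to $\pm1$ modulo $6$, so $q_k\geq3k+1$. The last sum therefore has fewer than $\sqrt n/3$ terms, each less than $3\log(4\sqrt n)$. Moreover, $\log(8t)/t^2$ decreases for $t\geq1$, so its value at $q_k$ is at most its mean over $[3k-2,3k+1]$. Using this for $k\geq3$, we get
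\begin{align*}
\sum_{q\in Q}\frac{\log(8q)}{q^2}
&\leq\frac{\log40}{25}+\frac{\log56}{49}+\frac13\int_7^\infty\frac{\log(8t)}{t^2}\,dt\\
&=\frac{\log40}{25}+\frac{\log56}{49}+\frac{1+\log56}{21}<0.47.
\end{align*}
Consequently,
\begin{equation}\label{s13}
\Sigma_1+\Sigma_3\leq\Big(\frac n{60}+1\Big)\log4+\frac{0.47\,n}{6}+\sqrt n\log(4\sqrt n).
\end{equation}

\subsection{The Positivity of $R(n)$}

We insert (\ref{lower}), (\ref{s2}) and (\ref{s13}) into (\ref{split}). In the resulting lower bound for $R(n)$, the coefficient of $n$ is
\[
\frac{218}{385}\cdot\frac{\log C}{12}-\frac{\log4}{60}-\frac{0.47}6>0.1758-0.0232-0.0784>0.074.
\]
Since $4\log C+\log4<17$, we arrive at
\[
\frac{R(n)}n>0.074-\frac{\log(4\sqrt n)}{\sqrt n}-\frac{3\log n+17}{n}.
\]
Both fractions on the right decrease with $n$, and at $n=89^2$ they are less than $0.067$ and $0.006$ respectively. Thus $R(n)>0$ for all $n\geq89^2$.

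Suppose next that $n>100$ and $R(n)=0$. By (A), we may attach to each prime $p<n$ with $p\equiv a\pmod{12}$ a prime $q\in Q$ such that $q^2\mid n-p$. Two primes with the same $q$ differ by a multiple of $12q^2$. So the primes below $12\cdot5^2=300$ receive distinct values of $q$. Among the primes below $12\cdot7^2=588$, only the value $q=5$ can be repeated, and it occurs at most twice. Here are the first $23$ primes in each class $a$ modulo $12$.
\begin{center}
\small
\begin{tabular}{r|l|l|l}
$a$&first five&next three&next fifteen\\ \hline
1&13, 37, 61, 73, 97&109, 157, 181&193, 229, 241, 277, 313, 337, 349, 373,\\
&&&397, 409, 421, 433, 457, 541, 577\\ \hline
5&5, 17, 29, 41, 53&89, 101, 113&137, 149, 173, 197, 233, 257, 269, 281,\\
&&&293, 317, 353, 389, 401, 449, 461\\ \hline
7&7, 19, 31, 43, 67&79, 103, 127&139, 151, 163, 199, 211, 223, 271, 283,\\
&&&307, 331, 367, 379, 439, 463, 487\\ \hline
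11&11, 23, 47, 59, 71&83, 107, 131&167, 179, 191, 227, 239, 251, 263, 311,\\
&&&347, 359, 383, 419, 431, 443, 467
\end{tabular}
\end{center}
Whichever value $a$ has, the first five primes are less than $n$. Hence $|Q|\geq5$, that is, $n>q_5^2=17^2=289$. The first eight are then less than $n$, so $|Q|\geq8$ and $n>q_8^2=29^2=841$. Now all $23$ are less than $n$, so $|Q|\geq22$ and $n>q_{22}^2=89^2$. This contradicts what we have already proved.

Finally, $3=2+1$, and for $4\leq n\leq100$ we may take $p=2$ or $p=3$ unless neither $n-2$ nor $n-3$ is square-free. In that event, whichever of these two numbers is odd must be one of $9$, $25$, $27$, $45$, $49$, $63$, $75$, $81$. Inspecting their neighbours leaves
\[
n\in\{11,27,30,47,51,52,66,78,83\}.
\]
For these $n$ we may take $p=5$, with the exception of $30=7+23$. The proof of Theorem~\ref{main} is complete. \qed

\end{document}
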